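\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{clm}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tp}{tp}
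\DeclareMathOperator{\acl}{acl}

\title{Distal expansions of ordered abelian groups and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every ordered abelian group has a distal expansion with the same universe and the same dp-rank, which strengthens a theorem of Okura.
We then dispense with the order: every abelian group, every module, and every one-based group has a distal expansion.
The natural common generalization of these results is false.
We construct an ordered abelian group with five subgroups which has NIP but no distal expansion, and a one-based theory with no distal expansion.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\subsection*{Introduction}

Distal theories were introduced by Simon \cite{Si13} as the NIP theories in which no stable behavior occurs.
Their definable relations admit cell decompositions and have the strong Erd\H{o}s--Hajnal property \cite{CSi,CS18}.
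These consequences pass to reducts although distality does not, so it is useful to know which structures have a distal expansion.
Aschenbrenner, Chernikov, Gehret, and Ziegler \cite{ACGZ} asked this for NIP structures in general.
The only obstruction known to them was the interpretation of an infinite field of positive characteristic.

Their work on henselian fields led them to conjecture that ordered abelian groups always have distal expansions.
For a convex subgroup $H$ of an ordered abelian group $G$, and $n\geq2$, put
\[
H^{[n]}=\bigcap_{H'\supsetneq H}(H'+nG),\qquad R_{H,n}=H^{[n]}/(H+nG),
\]
where $H'$ ranges over convex subgroups.
The groups $R_{H,n}$ are the \emph{ribs}, and the \emph{spine} $\cS_n$ is the set of $H$ with $R_{H,n}\neq0$.
We say that $G$ has \emph{finite spines} if every $\cS_n$ is finite.
Okura \cite{Ok} settled the conjecture by proving the following:
\begin{quote}
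$G$ is distal exactly when, for each prime $p$, the ribs $R_{H,p}$ have bounded finite size. In all cases, the theory of $G$ has a distal expansion.
\end{quote}
His expansion is obtained by compactness, so it lives on an elementary extension of $G$, and its dp-rank is not estimated.
Our first result addresses both points.

\begin{thmA}
Every ordered abelian group $G$ has a distal expansion whose universe is $G$ and whose dp-rank equals that of $G$.
\end{thmA}

The bound is optimal, since an expansion cannot lower the dp-rank.
The proof does not use Okura's theorem.

Our second result needs no order, and it allows arbitrary additional linear structure.
An \emph{abelian structure} is a family of abelian groups together with any family of subgroups of their finite products.
A \emph{congruence subgroup} for $G$ is a subgroup of some $G^k$ which contains $(nG)^k$ for some $n\geq1$.

\begin{thmB}
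Every abelian structure has a distal expansion. Consequently, so does
\begin{enumerate}
\item every abelian group, and every module over any ring;
\item every one-based stable group;
\item every expansion of an ordered abelian group with finite spines by any family of congruence subgroups.
\end{enumerate}
\end{thmB}

These theorems suggest two stronger statements.
One is that (3) holds for all ordered abelian groups, provided that the expansion has NIP.
The other is that (2) holds for all one-based theories.
There is evidence for the latter in recent work of Chernikov and Starchenko \cite{CS26}:
\begin{quote}
Each relation definable in a one-based theory has a distal cell decomposition, not necessarily definable, and has the strong Erd\H{o}s--Hajnal property.
\end{quote}
We show that both statements fail.

\begin{thmC}
\mbox{}
\begin{enumerate}
\item There are an ordered abelian group $G$ and subgroups $2G\subseteq B_1,\dots,B_5\subseteq G$ such that $(G,<,+,B_1,\dots,B_5)$ has NIP and has no distal expansion.
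\item There is a one-based stable theory with no distal expansion.
\end{enumerate}
\end{thmC}

A one-based theory interprets no infinite field, so this obstruction differs from the one in \cite{ACGZ}.
It comes from a converse to Okura's construction.
He removes non-distality by refining each rib into steps of size $p$.
We prove that such a refinement is unavoidable: in a distal structure, the finite members of a definable family of $\F_2$-vector spaces have uniformly definable complete flags (Proposition~\ref{prop:flags}).
On the other hand, in the presence of six random automorphisms, every complete flag produces many independent sets (Proposition~\ref{prop:random}).

A tool common to the three proofs is an Ax--Kochen--Ershov principle for chains of pure substructures (Theorem~\ref{thm:AKE}).
It also yields a counterpart of Okura's distality criterion for filtered modules (Corollary~\ref{cor:criterion}).
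Its closest predecessors are the quantifier eliminations for pure short exact sequences \cite{ACGZ} and for ordered abelian groups \cite{CH}, and the transfer principles for valued groups in \cite{HLT}.
The valuation in Section~\ref{sec:rank} is of the kind introduced in \cite{Ok}.
The proof of Theorem~B combines two earlier ideas: generic valuations, used by Gehret and Nell \cite{GN}, and circular orders pulled back along characters, studied by Tran and Walsberg \cite{TW}.
Theorem~C may be compared with the examples of Shelah and Simon \cite{ShS}, in which no linear order can be added without losing NIP.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes notation and recalls standard facts.
Section~\ref{sec:filtered} contains the relative quantifier eliminations and transfer results.
Theorems A, B, and C are proved in Sections~\ref{sec:A}, \ref{sec:B}, and \ref{sec:C}, respectively.

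\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

Structures may be many-sorted, and letters such as $a,b,x,y$ may denote finite tuples.
As in \cite{ACGZ,Ok}, a structure \emph{has a distal expansion} if some elementarily equivalent structure can be expanded to a distal one.
For $C\subseteq X\times Y$ and $x\in X$, we write $C(x)$ for the fiber over $x$.
For $\ell\in\Z^k$ we write $\ell\cdot x=\sum_j\ell_jx_j$.

Positive primitive (pp) formulas have no parameters.
By the Baur--Monk theorem, every formula is equivalent, uniformly in all abelian structures of a given language, to a Boolean combination of pp-formulas and sentences. In particular, abelian structures are stable \cite{Pr}.

We use the following elementary facts on an ordered abelian group $G$; see \cite{CH} or \cite[Section 2.1]{Ok}.
The members of $\cS_n$ and their ribs are uniformly definable, and $\cS_n=\bigcup_{p\mid n}\cS_p$.
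A group $A$ is \emph{$n$-regular} if each convex subset with at least $n$ elements meets every coset of $nA$.
This is a first-order condition, and it is equivalent to $\cS_n(A)\subseteq\{0\}$.
If $H\subsetneq H'$ are convex and no member of $\cS_n$ lies strictly between them, then $H'/H$ is $n$-regular, and $H''+nG=H'+nG$ for all convex $H''$ with $H\subsetneq H''\subseteq H'$.

The \emph{dp-rank} is the supremum of the depths of ict-patterns in one variable.
It is at most $\aleph_0$ for an NIP theory in a countable language \cite[Chapter 4]{Si15}.

\begin{fact}[{\cite[Theorems 6.5 and 7.2]{Fa}; see also \cite{HH}}]\label{fact:rank}
Let $G$ be a nontrivial ordered abelian group.
Suppose that $G$ has finite spines, and that the number $s$ of pairs $(p,H)$ with $p$ prime and $R_{H,p}$ infinite is finite.
Then $G$ has dp-rank $1+s$.
In all other cases $G$ has an ict-pattern of depth $\aleph_0$.
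\end{fact}

\subsection{Generalities on distality}

\begin{fact}[{\cite{Si13}, \cite[Section 1]{ACGZ}}]\label{fact:distal}
\mbox{}
\begin{enumerate}
\item A theory is distal if and only if the following holds: whenever $(a_i)_{i\in\Q}$ is indiscernible and $(a_i)_{i\neq0}$ is indiscernible over $b$, we have $\tp(a_0/b)=\tp(a_i/b)$ for all $i$. It suffices to consider singletons $a_i$.
\item Distality is unaffected by naming constants or adding imaginary sorts. It passes to the structure induced on $\emptyset$-definable sets.
\item Distal theories have NIP. Colored orders and o-minimal structures are distal.
\item A dp-minimal theory with no nonconstant totally indiscernible sequence of singletons is distal.
\item \textup{\cite[Theorem 21]{CSi}} In a distal theory, each sort has a formula $\psi(x;y_1,\dots,y_d)$ with the following property. If $A$ is a finite set with $|A|\geq2$ and $a\notin A$, then some instance of $\psi$ with parameters in $A$ contains $a$ and is disjoint from $A$.
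\end{enumerate}
\end{fact}

By (1), a disjoint union of distal structures is distal.
By (2), a structure interpretable in a distal structure has a distal expansion.

\begin{fact}[{VC theorem; see \cite[Chapter 6]{Si15}}]\label{fact:VC}
For all $d$ and $\varepsilon>0$ there is $m$ with the following property.
Given a family of VC-dimension at most $d$ and a finitely supported probability measure $\mu$, there is a sequence of at most $m$ points of the support in which the frequency of each member of the family is within $\varepsilon$ of its measure.
\end{fact}

Let $(N_\gamma)_{\gamma\in\Gamma}$ be structures in a common language, indexed by a linear order.
Their \emph{sum} has the sort $(\Gamma,<)$ and, for each sort of the language, the disjoint union of the corresponding sorts of the $N_\gamma$, with its projection to $\Gamma$.
Each symbol is interpreted within the fibers.
Color $\Gamma$ by the sentences true in the fibers.
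The Feferman--Vaught theorem says that every formula of the sum is a Boolean combination of
\begin{itemize}
\item formulas of the colored order, applied to the projections of the variables;
\item formulas saying that certain variables lie in one fiber and satisfy a given formula there.
\end{itemize}
The same holds if $\Gamma$ is an unordered set.

\begin{lem}\label{lem:sum}
If every ultraproduct of the $N_\gamma$ is distal (has NIP), then the sum is distal (has NIP).
\end{lem}

\begin{proof}
In a monster model of the sum, each fiber is elementarily equivalent to such an ultraproduct.
Let $(a_i)_{i\in\Q}$ be an indiscernible sequence of singletons and let $b$ be a tuple.
If all $a_i$ have the same projection, both assertions follow from the corresponding property of that fiber.
Otherwise their projections are strictly monotone, and the $a_i$ satisfy the same formulas in their respective fibers.
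Only finitely many $a_i$ have the same projection as a coordinate of $b$, and none does if $(a_i)_{i\neq0}$ is indiscernible over $b$.
The assertions then follow from distality and NIP of colored orders.
\end{proof}

\section{Filtered abelian groups}\label{sec:filtered}

\subsection{Valuations and leading terms}

\begin{dfn}
Let $\Gamma$ be a linear order.
A \emph{filtration} of an abelian group $S$ is an increasing family $(S_\gamma)_{\gamma\in\Gamma}$ of subgroups such that, for each $x\neq0$, there is a greatest $\gamma$ with $x\notin S_\gamma$.
We call this $\gamma$ the \emph{value} $v(x)$, and put $v(0)=-\infty$ and $S_{-\infty}=0$.
The \emph{rib} at $\gamma$ is $R_\gamma(S)=\{x\mid v(x)\leq\gamma\}/S_\gamma$.
Let $\RV(S)$ be the disjoint union of the ribs, including $R_{-\infty}(S)=0$.
The \emph{leading term} of $x$ is $\rv(x)=x+S_{v(x)}\in\RV(S)$.
\end{dfn}

We say that $x$ and $y$ \emph{cancel} if $v(x+y)<v(x)$.
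This happens exactly when $\rv(x)$ and $\rv(y)$ are opposite nonzero elements of one rib.
If $x$ and $y$ do not cancel, then $\rv(x+y)$ is the leading term of larger value, or the sum of the two leading terms when the values agree.

Consider a structure $\cM$ whose sorts are divided into \emph{main} sorts, which are abelian groups, and \emph{auxiliary} sorts.
Let $\cA$ be a reduct of $\cM$ on the auxiliary sorts.
Assume that each main sort has a $\emptyset$-definable filtration whose leading terms are elements of $\cA$, and that comparison of values and addition in the ribs are given by $\cA$-formulas.

A \emph{finite correspondence} is a $\emptyset$-definable subgroup $C\leq X\times S_1\times\dots\times S_k$, where the $S_j$ are main sorts and $X$ is a finite product of main sorts, such that
\begin{itemize}
\item $C(0)$ is finite, and
\item $\{x\mid C(x)\neq\emptyset\}$ is the kernel of a $\emptyset$-definable homomorphism from $X$ to a main sort.
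\end{itemize}
We put
\[
\rho_C(x)=\{(\rv(z_1),\dots,\rv(z_k))\mid z\in C(x)\}.
\]
This set has bounded size, so it is an element of $\cA^{\mathrm{eq}}$.

\begin{lem}\label{lem:transfer}
Suppose that every formula of $\cM$, in main variables $x$ and auxiliary variables $\eta$, is equivalent to one of the form
\begin{equation}\label{eq:basic}
\theta(\rho_{C_1}(x),\dots,\rho_{C_m}(x),\eta),
\end{equation}
where $\theta$ is an $\cA^{\mathrm{eq}}$-formula and the $C_l$ are finite correspondences.
\begin{enumerate}
\item If $\cA$ is distal, then so is $\cM$.
\item If $\cA$ has NIP and the $C_l$ can be taken to be graphs of homomorphisms on $X$, then $\cM$ has NIP.
\end{enumerate}
\end{lem}

\begin{proof}
We treat tuples $a_i$ and $b$ from the main sorts.
Auxiliary coordinates of $a_i$ and of $b$ are simply appended to $u_i$ and to $w$ below.

(1) Let $(a_i)_{i\in\Q}$ be indiscernible, with $(a_i)_{i\neq0}$ indiscernible over $b$.
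First let $C$ be a finite correspondence with $C(a_i,b)\neq\emptyset$ for all $i$.
We show that the $\cA$-type of $\rho_C(a_i,b)$ does not depend on $i$.

Fix $j\leq k$.
The sequence $\min\{v(z_j)\mid z\in C(a_i,b)\}$, for $i\neq0$, is weakly monotone.
Hence there is $p^j\in C(a_{-1},b)\cup C(a_1,b)$ such that
\begin{equation}\label{eq:nocancel}
v(z_j)\geq v(p^j_j)\quad\text{whenever }0<|i|<1\text{ and }z\in C(a_i,b).
\end{equation}
Fix $p\in C(a_{-1},b)$ and put $t^j=p^j-p$.
Then $t^j\in C(a_{\pm1}-a_{-1},0)$, so $t^j$ is algebraic over $a_{-1},a_1$.
The elements of $C(a_i,b)$ are the $z=p+e$ with $e\in C(a_i-a_{-1},0)$, and for these $z_j=p^j_j+(e_j-t^j_j)$.
Put
\[
u_i=\bigl\{(\rv(e_j-t^j_j))_{j\leq k}\bigm| e\in C(a_i-a_{-1},0)\bigr\},\qquad w=(\rv(p^j_j))_{j\leq k}.
\]
A sequence indiscernible over a set is indiscernible over its algebraic closure.
Thus $(u_i)_{|i|<1}$ is indiscernible, and $(u_i)_{0<|i|<1}$ is indiscernible over $w$.
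By distality of $\cA$, the $\cA$-type of $(u_i,w)$ is the same for all $|i|<1$.
By \eqref{eq:nocancel}, none of the sums $p^j_j+(e_j-t^j_j)$ involves cancellation when $0<|i|<1$.
This is a property of $(u_i,w)$, so it also holds for $i=0$.
Therefore $\rho_C(a_i,b)$ is the same $\cA$-definable function of $(u_i,w)$ for all $|i|<1$, which proves the assertion.

Applied to the graph of a homomorphism $g$, this shows that the truth of $g(a_i,b)=0$ does not depend on $i$.
Hence, in \eqref{eq:basic}, each $C_l(a_i,b)$ is either empty for all $i$ or nonempty for all $i$.
Apply the assertion to the fiber product of the $C_l$ of the second kind, and use Fact~\ref{fact:distal}(1).

(2) Suppose that $(a_i)_{i\in\Q}$ is indiscernible and that the truth value of $\varphi(a_i,b)$ alternates for $i\in\Z$.
Let $f_1,\dots,f_k$ be the homomorphisms occurring in $\varphi$.
In a long interval of integers, choose $i_1$ minimizing $v(f_1(a_i,b))$ and keep the longer side of $i_1$.
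Repeat this there for $f_2$, and so on.
We obtain arbitrarily long intervals $J$ and indices $i_j\notin J$ such that $f_j(a_{i_j},b)$ and $f_j(a_i-a_{i_j},0)$ do not cancel for $i\in J$.
On $J$, the formula $\varphi(a_i,b)$ is then equivalent to a fixed $\cA$-formula in
\[
u_i=(\rv f_j(a_i-a_{i_j},0))_j\quad\text{and}\quad w=(\rv f_j(a_{i_j},b))_j.
\]
The sequence $(u_i)$ is indiscernible on the convex hull of $J$ in $\Q$.
So this $\cA$-formula has unbounded alternation, contrary to NIP.
\end{proof}

\subsection{Relative quantifier elimination}

\begin{dfn}
A \emph{strict system} consists of abelian groups filtered by a common $\Gamma$, called main sorts, and homomorphisms between them, called \emph{maps}, such that:
\begin{enumerate}
\item they form an additive category, in which finite products are direct products with the product filtration;
\item for each map $f\colon S\to S'$ there is a surjective map $q\colon S'\to Q$ with kernel $f(S)$, called a cokernel of $f$;
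\item each map $f\colon S\to S'$ is \emph{strict}, that is, $f(S_\gamma)=f(S)\cap S'_\gamma$ for all $\gamma$.
\end{enumerate}
Its \emph{rib structure} is the sum over $\gamma$ of the structures formed by the groups $R_\gamma(S)$ and the homomorphisms which the maps induce between them.
\end{dfn}

These conditions are preserved by ultraproducts.

\begin{ex}\label{ex:pure}
Let $M$ be an abelian structure, and let $(M_\gamma)$ be a chain of pure substructures which contains $0$ and is closed under unions.
The main sorts are the quotients $X(M)/\varphi(M)$, where $X$ is a finite product of sorts and $\varphi$ is a pp-formula. They are filtered by the images of the $X(M_\gamma)$.
The maps are induced by the integer matrices $\alpha$ for which $\varphi(x)\to\varphi'(\alpha x)$ holds in all abelian structures of the language.
A cokernel of such a map is the quotient by the pp-formula $\exists x\,\varphi'(x'-\alpha x)$.
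If $x'\in X'(M_\gamma)$ satisfies this formula in $M$, then by purity it does so in $M_\gamma$. This gives strictness.
The relations of $M$ are kernels of maps, so they are definable in the system.
\end{ex}

\begin{ex}\label{ex:oag}
Let $G$ be an ordered abelian group and let $\Gamma$ be the chain of all its convex subgroups.
The main sorts are the finite products of $G$ and the groups $G/nG$.
Each is of the form $G\otimes K$ with $K$ finitely generated, and is filtered by the subgroups $H\otimes K$.
The maps are the $1\otimes\alpha$.
They are strict because $H\otimes\operatorname{coker}\alpha\to G\otimes\operatorname{coker}\alpha$ is injective, by purity of $H$.
The rib of $G/nG$ at $H$ is $R_{H,n}$.
The rib of $G$ at $H$ is an archimedean ordered group $A_H$, possibly trivial.
\end{ex}

\begin{thm}\label{thm:AKE}
Let $\cA$ be any expansion of the rib structure of a strict system, possibly with new sorts.
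Let $\cM$ consist of $\cA$, the main sorts with their maps, and the functions $\rv$.
\begin{enumerate}
\item Every formula of $\cM$ is equivalent to one of the form
\[
\theta(\rv f_1(x),\dots,\rv f_k(x),\eta),
\]
where $\theta$ is an $\cA$-formula and the $f_j$ are maps.
\item $\cM$ is distal (has NIP) if and only if $\cA$ is distal (has NIP).
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) follows from (1) and Lemma~\ref{lem:transfer}, since by (1) the structure induced on the auxiliary sorts is $\cA$.

The formulas in (1) include the atomic ones. They are closed under Boolean operations and auxiliary quantifiers.
To eliminate a quantifier over a main sort $S$, introduce auxiliary variables $d_j$ for the leading terms.
It remains to treat
\begin{equation}\label{eq:system}
\exists x\in S\ \bigwedge_{j\leq k}\rv(f_j(x)+g_j(y))=d_j,
\end{equation}
where $f_j$ and $g_j$ map to a sort $S^j$ and $d_j\in R_{\gamma_j}(S^j)$.
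After a case distinction, we may assume that $\gamma_1\leq\dots\leq\gamma_k$, and that $d_j\neq0$ unless $\gamma_j=-\infty$.
Choose representatives $c_j\in d_j$.
Then the $j$-th condition says that $f_j(x)+g_j(y)-c_j\in S^j_{\gamma_j}$.
For $t\leq k$, let $P^t=S^1\times\dots\times S^t$, and let $q_t\colon P^t\to Q^t$ be a cokernel of $(f_1,\dots,f_t)$.

We claim that \eqref{eq:system} holds if and only if
\begin{equation}\label{eq:solvable}
q_t\bigl((g_j(y)-c_j)_{j\leq t}\bigr)\in Q^t_{\gamma_t}\qquad\text{for all }t\leq k.
\end{equation}
Necessity is clear.
For sufficiency we find, by descending induction on $t$, elements $x_t$ such that
\[
f_j(x_t)+g_j(y)-c_j\in S^j_{\max(\gamma_j,\gamma_t)}\qquad\text{for all }j\leq k.
\]
The element $x_k$ exists by \eqref{eq:solvable} and strictness of $q_k$.
Given $x_{t+1}$, let $r=(f_j(x_{t+1})+g_j(y)-c_j)_{j\leq t}$, which lies in $P^t_{\gamma_{t+1}}$.
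By \eqref{eq:solvable} and strictness of $q_t$, there is $r'\in P^t_{\gamma_t}$ with $q_t(r')=q_t(r)$.
Thus $r-r'$ lies in $P^t_{\gamma_{t+1}}$ and in the image of $(f_1,\dots,f_t)$.
By strictness it is the image of some $x'\in S_{\gamma_{t+1}}$.
Then $x_t=x_{t+1}-x'$ is as required, and $x_1$ solves the system.

Finally, $c_j\in S^j_{\gamma_t}$ whenever $\gamma_j<\gamma_t$.
Hence the class $e_t\in R_{\gamma_t}(Q^t)$ of $q_t((c_j)_{j\leq t})$ is the sum of the images of those $d_j$ with $j\leq t$ and $\gamma_j=\gamma_t$.
It is therefore $\cA$-definable from the $d_j$.
Put $z_t=q_t((g_j(y))_{j\leq t})$.
The $t$-th condition in \eqref{eq:solvable} says that $\rv(z_t)=e_t$ if $e_t\neq0$, and that $z_t=0$ or $v(z_t)<\gamma_t$ if $e_t=0$.
This has the required form.
\end{proof}

\begin{cor}\label{cor:criterion}
A strict system, with no additional structure on the ribs, is distal if and only if for each main sort $S$ the ribs $R_\gamma(S)$ have bounded finite size.
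\end{cor}

\begin{proof}
A structure all of whose sorts are finite is distal.
So if the sizes are bounded, Lemma~\ref{lem:sum} and Theorem~\ref{thm:AKE} apply.
Otherwise, in a monster model, some fiber of the rib structure has an infinite sort.
This fiber is an abelian structure, so it contains a nonconstant totally indiscernible sequence.
By the Feferman--Vaught theorem and Theorem~\ref{thm:AKE}(1), the sequence is totally indiscernible in the whole structure.
This violates Fact~\ref{fact:distal}(1), with $b=a_0$.
\end{proof}

\subsection{Groups with finite spines}

Let $G$ be an ordered abelian group with finite spines, and put $\mathcal H=\{0,G\}\cup\bigcup_n\cS_n$.
For each $H\in\mathcal H$ with $G/H$ discrete, name an element $1_H\in G$ representing the least positive element of $G/H$.
An \emph{order atom} is a formula $t(x)/H>0$, where $H\in\mathcal H$ and $t$ is an integer combination of variables and these constants.

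Let $\cQ$ be any structure which has the groups $G/nG$ among its sorts, and in which the following are $\emptyset$-definable: the reductions $G/mnG\to G/nG$, the maps $G/nG\to G/mnG$ induced by multiplication by $m$, the subgroups $(H+nG)/nG$ for $H\in\mathcal H$, and the classes of the constants.
Let $(G,\cQ)$ be the ordered group $G$ together with $\cQ$ and the quotient maps.
The next proposition adapts the usual regularity argument \cite{CH,Ok} to arbitrary $\cQ$.

\begin{prop}\label{prop:spines}
Every formula of $(G,\cQ)$ is equivalent to a Boolean combination of order atoms and $\cQ$-formulas, the latter applied to the classes of the $G$-variables and to the $\cQ$-variables.
If $\cQ$ is distal (has NIP), then the same holds for $(G,\cQ)$.
\end{prop}

\begin{proof}
We must eliminate $\exists x\in G$ from $\psi(x,y)\wedge\theta$, where $\psi$ is a Boolean combination of order atoms and $\theta$ is a $\cQ$-formula involving $x$ only through $x+nG$.
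Multiply the atoms by positive integers so that $x$ occurs with coefficient $\pm m$. Then replace $mx$ by $x$ and $n$ by $mn$, using the map $G/nG\to G/mnG$.
Now the atoms involving $x$ compare it, modulo members of $\mathcal H$, with terms $t_1(y),\dots,t_k(y)$. We include $0$ among these terms.
Let $0=H_0\subsetneq\dots\subsetneq H_e=G$ be a chain in $\mathcal H$ containing $\cS_n$ and the subgroups occurring in $\psi$.

Partition $G$ into the points $t_j$ and the following pieces.
For each $i<e$ and each coset $t_j+H_{i+1}$, the classes modulo $H_i$ of the $t_l$ in this coset cut $(t_j+H_{i+1})/H_i$ into open intervals. Take the preimages of these intervals.
The formula $\psi$ is constant on each piece.
After a finite case distinction by order atoms in $y$, we know which pieces occur and on which of them $\psi$ holds.

It remains to describe the image of each piece in $G/nG$.
If the interval has at least $n$ elements, the image is $t_j+H_{i+1}+nG$, because $H_{i+1}/H_i$ is $n$-regular.
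Otherwise the piece is empty, or $G/H_i$ is discrete and the piece is a union of cosets $t_l+u1_{H_i}+H_i$ with $1\leq u\leq u_0<n$.
Order atoms in $y$ decide which case holds, and the value of $u_0$.
In each case the image is $\cQ$-definable from the classes of the $t_j$, so the assertion that it meets $\theta$ is a $\cQ$-formula.

For the last statement, note that the truth value of an order atom $t(a_i,b)/H>0$ is monotone in $i$ along any indiscernible sequence $(a_i)$.
\end{proof}

\section{Distal expansions of ordered abelian groups}\label{sec:A}

In this section we prove Theorem~A.
We first construct an expansion for arbitrary $G$, and then a more economical one for $G$ of finite dp-rank.

\subsection{An expansion on the same universe}

For a torsion abelian group $T$, regard $(T[n])_{n\geq1}$ as an abelian structure, with the inclusions and the multiplications by integers between its sorts.

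\begin{lem}\label{lem:torsion}
One can expand these structures to structures $T^+$, in a common countable language with additional sorts, so that every ultraproduct of the $T^+$ is distal.
\end{lem}

\begin{proof}
Every nonzero torsion abelian group has a nonzero direct summand which is cyclic or a Pr\"ufer group \cite{Ka}.
Apply this repeatedly to quotients of $T$.
We obtain a continuous well-ordered chain $(T_\alpha)$ of pure subgroups, from $0$ to $T$, whose successive quotients are cyclic or Pr\"ufer.
The $(T_\alpha[n])_n$ are pure substructures of $(T[n])_n$, since a pp-formula amounts to a system of linear equations in $T$.
Let $T^+$ be the strict system of Example~\ref{ex:pure}, with its rib structure.

The group $T_{\alpha+1}[n]/T_\alpha[n]$ embeds in $(T_{\alpha+1}/T_\alpha)[n]$, so it has at most $n$ elements.
Hence each rib of a quotient of $T[n_1]\times\dots\times T[n_k]$ has at most $n_1\cdots n_k$ elements.
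These bounds persist in ultraproducts, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{prop}\label{prop:universe}
Every ordered abelian group $G$ has a distal expansion with universe $G$ in a countable language.
\end{prop}

\begin{proof}
Take the strict system of Example~\ref{ex:oag}, and add the order of each $A_H$ to the rib structure.
The order of $G$ is then definable, since $x>0$ if and only if $\rv(x)>0$.

Write $\Q G$ for the divisible hull of $G$.
For each convex $H$, let $T_H$ be the torsion group
\[
T_H=\Bigl(\bigcap_{H'\supsetneq H}(G+\Q H')\Bigr)\Big/(G+\Q H),
\]
where the empty intersection is $\Q G$.
For $x\in G$ we have $x/n\in G+\Q H'$ if and only if $x\in H'+nG$.
Thus $x\mapsto x/n$ identifies $R_{H,n}$ with $T_H[n]$.
The induced maps between these ribs become multiplications by integers.
Expand the fiber at $H$ further by the structure $T_H^+$ of Lemma~\ref{lem:torsion}, and let $\cA$ be the sum of the resulting fibers.

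Consider an ultraproduct of these fibers.
Apart from product sorts, it consists of an ordered group $A$, a distal structure $\cQ$ given by Lemma~\ref{lem:torsion}, and maps from $A$ to $\cQ$.
If $A=0$, it is distal.
Suppose $A\neq0$.
Whenever $A_H\neq0$, the natural map $A_H/nA_H\to R_{H,n}$ is an isomorphism, so the groups $A/nA$ are sorts of $\cQ$.
Moreover $A$ is an ultraproduct of archimedean groups, so it is $n$-regular for all $n$ and has finite spines.
By Proposition~\ref{prop:spines}, after naming a constant if $A$ is discrete, the ultraproduct is distal.

By Lemma~\ref{lem:sum}, $\cA$ is distal.
By Theorem~\ref{thm:AKE}, so is the whole structure.
The structure induced on $G$ is the required expansion.
\end{proof}

\subsection{Preserving the dp-rank}\label{sec:rank}

Fix a prime $p$, and let $\Sigma$ be the underlying linear order of an ordered field.
Let $N$ be the free abelian group with basis $(b_\sigma)_{\sigma\in\Sigma}$.
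For $y\notin pN$, let $\deg y$ be the largest index whose coefficient in $y$ is prime to $p$.
Let $\cN$ be the structure with sorts $N/p^rN$ for $r\geq1$, the natural maps between them, and the relation $\deg x\leq\deg y$ on the nonzero elements of $N/pN$.

For a nonzero $x=p^sy$ in $N/p^rN$, where $y$ is not divisible by $p$, put $\val(x)=(s,\deg y)$.
Order these pairs first by decreasing $s$ and then by increasing degree, and let $\val(0)$ be least.
A \emph{ball} is a coset of one of the subgroups $\{\val<\delta\}$, $\{\val\leq\delta\}$, or $p^sN/p^rN$.
These subgroups form a chain, so any two balls are nested or disjoint.

\begin{lem}\label{lem:balls}
For each formula $\varphi(x;y)$ of $\cN$ with $x$ a single variable, every instance of $\varphi$ is a Boolean combination of a bounded number of balls.
Moreover, $\cN$ is distal.
\end{lem}

\begin{proof}
Any finitely many sorts are quotients of one of them, so we may work in a single $N/p^rN$.
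For finite $F\subseteq\Sigma$, let $N_F$ be the finite subgroup spanned by the $b_\sigma$ with $\sigma\in F$.
Given $x\notin N_F$, choose $c\in N_F$ minimizing $\val(x-c)$. Write $x-c=p^sy$ with $y$ not divisible by $p$, and put $\sigma=\deg y$.
By minimality, $\sigma\notin F$.

Sending $b_\sigma$ to $y$ and fixing the other basis elements defines a group automorphism which preserves $\deg$.
Thus $x$ is conjugate over $N_F$ to $c+p^sb_\sigma$.
Piecewise affine automorphisms of $\Sigma$ fixing $F$ move $\sigma$ to any point of its interval $J$ in $\Sigma\setminus F$.
So the orbit of $x$ over $N_F$ contains
\[
\{x'\mid\val(x'-c)\in\{s\}\times J\},
\]
which is a difference of two balls and contains $x$.
There are at most $|N_F|\,r\,(|F|+1)$ such sets, and every $N_F$-definable set is a union of some of them and of points of $N_F$.
By induction, the same conjugations move any $k$-tuple into some $N_F$ with $|F|\leq k$.
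This proves the first statement.

Any $k$ balls generate a Boolean algebra with at most $k+1$ atoms, so the structure is dp-minimal.
In a nonconstant totally indiscernible sequence of singletons, $\val(a_i-a_j)$ would have a constant value $\delta$ for $i\neq j$.
This is impossible, since $\{\val\leq\delta\}/\{\val<\delta\}$ has $p$ elements.
By Fact~\ref{fact:distal}(4), each $N/p^rN$ is distal. Hence so is $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may assume $G\neq0$.
If $G$ has an ict-pattern of depth $\aleph_0$, then both $G$ and the expansion of Proposition~\ref{prop:universe} have dp-rank $\aleph_0$.
Otherwise, by Fact~\ref{fact:rank}, $G$ has finite spines and dp-rank $1+s$, where $s$ is the number of infinite ribs $R_{H,p}$.

For each prime $p$, list $\cS_p\cup\{0,G\}$ as $H_0\subsetneq\dots\subsetneq H_e$.
Then $R_{H_i,p}\cong H_{i+1}/(H_i+pH_{i+1})$.
Lift an $\F_p$-basis of this space to $H_{i+1}$, and let $N_{p,i}$ be the free abelian group on the lifted elements.
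The map $\bigoplus_iN_{p,i}\to G$ is an isomorphism modulo $p$.
Since both groups are torsion-free, it gives compatible isomorphisms
\[
G/p^rG\cong\bigoplus_{i<e}N_{p,i}/p^rN_{p,i}\qquad(r\geq1).
\]
For any convex $H$, let $H_j$ be the least member of the list containing $H$.
Then $(H+p^rG)/p^rG$ is the sum of the components with $i<j$.

If the basis of $N_{p,i}$ is infinite, index it by an ordered field of the same cardinality, and put the structure of Lemma~\ref{lem:balls} on $(N_{p,i}/p^rN_{p,i})_r$.
Otherwise these sorts are finite, and we keep only the groups and the natural maps.
Let $\cQ$ be the disjoint union of all these components, with the groups $G/nG$ added as products and the classes of the $1_H$ named.
Then $\cQ$ is distal, so $(G,\cQ)$ is distal by Proposition~\ref{prop:spines}.
We take the structure induced on $G$.

Fix finitely many formulas $\varphi(x;y)$ with $x$ a single variable in $G$, and consider $k$ parameter tuples.
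By Proposition~\ref{prop:spines}, each $\varphi$ is a Boolean combination of order atoms and of formulas belonging to single components.
The order atoms divide $G$ into $O(k)$ convex sets.
A component with finite sorts distinguishes $O(1)$ classes.
Each of the $s$ other components distinguishes $O(k)$ classes, by Lemma~\ref{lem:balls}.
So there are $O(k^{1+s})$ types in these formulas.
An ict-pattern of depth $s+2$ would give $k^{s+2}$ types over $(s+2)k$ parameter tuples.
Hence the expansion has dp-rank at most $1+s$, as required.
\end{proof}

\section{Distal expansions of abelian structures}\label{sec:B}

In this section we prove Theorem~B.
The plan is to embed all pp-quotients of an abelian structure generically into one valued group with circularly ordered ribs, and to pull back the leading terms.

\subsection{Generic valuations}

Let $M$ be an abelian structure.
Fix a regular cardinal $\kappa$ greater than $2^{\aleph_0}$, the size of $M$, and the size of its language.
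Let $\Gamma$ be $\kappa$ with its order reversed, so that each subset of size less than $\kappa$ has $\kappa$ elements below it.
Let $\T=\R/\Z$, with its addition and the order inherited from $[0,1)$.
It is definable in $(\R,+,<,1)$.
Thus the disjoint union $\cA$ of $(\Gamma,<)$ and $(\T,+,<)$ is distal.

Put $D=\bigoplus_{\gamma\in\Gamma}\T$, and let $D_\gamma$ consist of the elements supported below $\gamma$.
The powers $D^k$ and the integer matrices form a strict system.
Indeed, cokernels exist by the Smith normal form and divisibility of $D$, and strictness is checked coordinatewise in $\Gamma$.
The leading term of a nonzero element of $D$ is a pair in $\Gamma\times\T$.
The leading term of a tuple is $\cA$-definable from those of its entries.
By Theorem~\ref{thm:AKE}, every formula of $(D,+,\rv,\cA)$ is equivalent to one of the form
\begin{equation}\label{eq:D}
\theta(\rv(n^1\cdot z),\dots,\rv(n^l\cdot z),\eta),
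\end{equation}
where the $n^i$ are integer vectors and $\theta$ is an $\cA$-formula.

Let $W(M)$ be the direct sum of the quotients $X(M)/\varphi(M)$, taken over all finite products of sorts $X$ and all pp-formulas $\varphi$.
In this section the \emph{main sorts} are the finite subsums of $W(M)$.
Any finitely many of them lie in a common one.
The quotient of a finite product of main sorts by a pp-definable subgroup is pp-definably isomorphic to a main sort.
For a main sort $S$ and a pp-definable $B\leq S^k$, put
\[
L(B)=\{\ell\in\Z^k\mid\ell\cdot B\text{ is finite}\}.
\]
This is a subgroup of $\Z^k$, and it does not change in elementary extensions.

\begin{lem}\label{lem:generic}
After replacing $M$ by an elementary extension, there is an injective homomorphism $h\colon W(M)\to D$ with the following property.
Let $B\leq S^k$ be pp-definable, let $z\in D^k$ satisfy $\ell\cdot z=0$ for all $\ell\in L(B)$, and let $\gamma\in\Gamma$.
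Then there is $x\in B$ such that $h(x_j)-z_j\in D_\gamma$ for all $j$.
\end{lem}

\begin{proof}
First note that an injective homomorphism $h\colon W\to D$ extends injectively to any group $W'\supseteq W$ of size less than $\kappa$.
Indeed, $h(W)$ is supported in a set $E\subseteq\Gamma$ of size less than $\kappa$.
By divisibility, $h$ extends to a homomorphism on $W'$ with values supported in $E$.
Add to it an embedding of $W'/W$ into copies of $\T$ indexed outside $E$.
Such an embedding exists because every abelian group embeds in a direct sum of copies of $\Q$ and Pr\"ufer groups.

Enumerate the triples $(B,z,\gamma)$ in order type $\kappa$.
We construct a continuous elementary chain $(M_\xi)_{\xi<\kappa}$ of structures of size less than $\kappa$, with $M_0=M$, and compatible injections $h_\xi\colon W(M_\xi)\to D$.
At stage $\xi$ we treat the $\xi$-th triple.

Put $L=L(B)$ and $B'=\{x\in B\mid\ell\cdot x=0\text{ for all }\ell\in L\}$.
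Since $L$ is finitely generated, $B'$ is pp-definable and has finite index in $B$.
For $\ell\notin L$, the kernel of $x\mapsto\ell\cdot x$ therefore has infinite index in $B'$.
By Neumann's lemma, finitely many cosets of such kernels cannot cover $B'$.
By compactness, some $M_{\xi+1}\succeq M_\xi$ contains an $x\in B'$ with $\ell\cdot x\notin W(M_\xi)$ for all $\ell\notin L$.
Consequently
\[
W(M_\xi)+\langle x_1,\dots,x_k\rangle\cong W(M_\xi)\oplus\Z^k/L.
\]
Choose an embedding $\epsilon\colon\Z^k/L\to D_\gamma$ whose values are supported away from the supports of $z$ and of the image of $h_\xi$.
Extend $h_\xi$ by sending $\ell\cdot x$ to $\ell\cdot z+\epsilon(\ell+L)$.
This is well defined because $L$ annihilates $z$, and it is injective by the choice of $\epsilon$.
Extend it to $W(M_{\xi+1})$ by the first paragraph.
The union of the chain is as required.
\end{proof}

Fix $M$ and $h$ as in the lemma.
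Filter each main sort by the preimages of the $D_\gamma$, and write $\rv(x)$ for $\rv(h(x))$.
Let $\cM$ consist of $\cA$, the main sorts with all pp-definable relations, and the functions $\rv$.
It is an expansion of $M$ with additional sorts.

\subsection{Quantifier elimination}

Every pp-definable subgroup $C\leq X\times S_1\times\dots\times S_k$ with $C(0)$ finite is a finite correspondence.
Call a formula \emph{basic} if it has the form \eqref{eq:basic} with such $C_l$.

\begin{prop}\label{prop:QE}
Every formula of $\cM$ is equivalent to a basic formula.
\end{prop}

\begin{proof}
\setcounter{clm}{0}
\begin{clm}
Let $B\leq Y\times S^k$ be pp-definable and let $\theta$ be an $\cA$-formula. Then
\begin{equation}\label{eq:exist}
\exists w\in B(y)\ \theta(\rv(w_1),\dots,\rv(w_k),\eta)
\end{equation}
is equivalent to a basic formula.
\end{clm}

Distinguish cases according to which $w_j$ vanish, and absorb the equations $w_j=0$ into $B$.
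We may thus assume that $\theta$ implies $w_j\neq0$ for all $j$.
Let $\ell^1,\dots,\ell^m$ generate $L(B(0))$, and put
\[
C(y)=\{(\ell^1\cdot w,\dots,\ell^m\cdot w)\mid w\in B(y)\}.
\]
Then $C(0)$ is finite.
We show that \eqref{eq:exist} is equivalent to
\begin{equation}\label{eq:inD}
\exists u\in C(y)\ \exists z\in D^k\ \Bigl(\bigwedge_{t\leq m}\ell^t\cdot z=h(u_t)\ \wedge\ \theta(\rv(z_1),\dots,\rv(z_k),\eta)\Bigr).
\end{equation}
For one direction take $z=h(w)$.
Conversely, given $u$ and $z$, choose $w'\in B(y)$ with $\ell^t\cdot w'=u_t$ for all $t$.
Then $z-h(w')$ is annihilated by $L(B(0))$.
All $z_j$ are nonzero, so we can choose $\gamma\in\Gamma$ below all $v(z_j)$.
Lemma~\ref{lem:generic} gives $x\in B(0)$ with $h(w'_j+x_j)-z_j\in D_\gamma$ for all $j$.
Then $w=w'+x$ lies in $B(y)$ and has the same leading terms as $z$.

By \eqref{eq:D}, the part of \eqref{eq:inD} beginning with $\exists z$ is equivalent to an $\cA$-formula in $\eta$ and finitely many terms $\rv(n^i\cdot u)$.
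So \eqref{eq:inD} is an $\cA^{\mathrm{eq}}$-formula in $\eta$ and $\rho_{C'}(y)$, where $C'(y)=\{(n^i\cdot u)_i\mid u\in C(y)\}$.
This proves the claim.

\medskip
Atomic formulas are basic, since every pp-definable relation is the kernel of a homomorphism to a main sort.
Basic formulas are closed under Boolean operations and auxiliary quantifiers.
Now let $\chi(x,y,\eta)$ be basic, with $x$ in a main sort, and let $C$ be one of its correspondences.
The emptiness of $C(x,y)$ is expressed by $\rv(g(x,y))\neq0$ for a pp-definable homomorphism $g$.
If $C(x,y)$ is nonempty, it has exactly $n=|C(0)|$ elements.
In that case $\rho_C(x,y)$ is read off from the leading terms of any $n$ distinct elements of $C(x,y)$.
Their distinctness is expressed by the leading terms of their differences.

Quantify existentially over $x$ and these elements.
Introduce a variable $w_j$ for each element whose leading term is used, and place all the $w_j$ in a common main sort.
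Projecting away the other quantified variables writes $\exists x\,\chi$ as a finite disjunction of formulas \eqref{eq:exist}.
Claim 1 completes the proof.
\end{proof}

\subsection{Proof of distality}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:QE} and Lemma~\ref{lem:transfer}(1), $\cM$ is distal.
Thus every abelian structure has an elementary extension which can be expanded to a distal structure.
This gives (1).

(2) Let $K$ be a one-based stable group, possibly with additional structure.
By Hrushovski and Pillay \cite{HP}, $K$ has a definable abelian subgroup $A$ of finite index, and every definable subset of $K^k$ is a Boolean combination of cosets of definable subgroups.
Let $M$ be $A$ equipped with all definable subgroups of its powers.
Identifying each coset of $A$ with $A$ interprets $K$ in $M$ with parameters.
So an elementary extension of $K$ is interpretable in a distal structure.

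(3) Let $\cQ_0$ be the abelian structure formed by the groups $G/nG$, the natural maps, the subgroups $(H+nG)/nG$ for $H\in\mathcal H$, and the images of the given congruence subgroups.
Its theory has a distal expansion.
By Robinson's joint consistency theorem, some structure elementarily equivalent to $(G,\cQ_0)$ carries this expansion on the sorts of $\cQ_0$.
After naming the constants $1_H$, Proposition~\ref{prop:spines} shows that the result is distal.
\end{proof}

\section{Non-existence of distal expansions}\label{sec:C}

In this section we prove Theorem~C.
A \emph{complete flag} in a finite-dimensional vector space is a maximal chain of subspaces.
Sets $Y_1,\dots,Y_k$ are \emph{independent} if they generate a Boolean algebra with $2^k$ atoms.

\subsection{Definable flags}

\begin{prop}\label{prop:flags}
Consider a uniformly definable family of $\F_2$-vector spaces in a distal structure.
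There is a formula $\varphi(x;y)$ such that every finite member $V$ of the family has a complete flag consisting of instances of $\varphi$.
\end{prop}

\begin{proof}
\setcounter{clm}{0}
All constants and formulas below are independent of $V$.
For a subspace $B\leq V$, let $\mu_B$ be the uniform probability measure on $B$.
The first claim uses the stabilizer argument of NIP arithmetic regularity \cite{AFZ,Sis}.

\begin{clm}
There are $c>0$ and a definable family with the following property.
For every nonzero subspace $B\leq V$, there are a member $C$ of the family and a hyperplane $B'$ of $B$ such that the densities of $C$ in $B'$ and in $B\setminus B'$ differ by at least $c$.
\end{clm}

Take $\psi(x;y_1,\dots,y_d)$ from Fact~\ref{fact:distal}(5).
Our family consists of the instances of $\psi$ and the singletons.
By Fact~\ref{fact:VC}, there is a constant $m$ and a set $A\subseteq B$, with $2\leq|A|\leq m$, which meets every instance of $\psi$ of measure at least $1/2$.
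The set $B\setminus A$ is covered by at most $m^d$ instances disjoint from $A$.
Put $c_0=1/(2m^d)$.
If $|B|\geq2m$, one of these instances, say $C$, satisfies $c_0\leq\mu_B(C)\leq1/2$.
If $|B|<2m$, a singleton $C$ satisfies these inequalities.

Let $E=\{h\in B\mid\mu_B(C\triangle(C+h))\leq c_0/8\}$.
By Fact~\ref{fact:VC}, some subset of $B$ of bounded size meets every set $(C+h)\triangle(C+h')$ of measure greater than $c_0/8$.
If $h,h'\in B$ and the sets $C+h$, $C+h'$ have the same trace on this subset, then $h-h'\in E$.
By the pigeonhole principle, $\mu_B(E)\geq\delta$ for a constant $\delta>0$.

Let $f=1_C-\mu_B(C)$ on $B$, and let $g$ be the average of the translates of $f$ by elements of $E$.
In $L^2(\mu_B)$ we have $\|f\|^2\geq c_0/2$ and $\|f-g\|^2\leq c_0/8$. Hence $\|g\|^2\geq c_0/8$.
Parseval's identity gives
\[
\|g\|^2=\sum_\chi|\hat f(\chi)|^2\,\Bigl|\frac1{|E|}\sum_{h\in E}\chi(h)\Bigr|^2\leq\delta^{-1}\max_\chi|\hat f(\chi)|^2.
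\]
So some character $\chi$ of $B$ has $|\hat f(\chi)|\geq c:=\sqrt{\delta c_0/8}$.
It is nontrivial because $f$ has mean zero, and $B'=\ker\chi$ proves Claim 1.

\medskip
Apply Claim 1 repeatedly to obtain a complete flag $V=B_0>B_1>\dots>B_n=0$, together with sets $C_i$ for the pairs $B_i>B_{i+1}$.
For $t,h\in V$, let $u_i(t)$ be the density of $C_i$ in $t+B_{i+1}$, and put
\[
\|h\|_i=\max_{t\in V}|u_i(t+h)-u_i(t)|.
\]
This function is subadditive, vanishes on $B_{i+1}$, and is at least $c$ on $B_i\setminus B_{i+1}$.
Therefore
\begin{equation}\label{eq:flag}
B_j=\{h\in V\mid\|h\|_i<c\text{ for all }i<j\}.
\end{equation}
Given $\varepsilon>0$, Fact~\ref{fact:VC} approximates $u_i$ within $\varepsilon/8$, uniformly in $t$, by an average over boundedly many points of $B_{i+1}$.
Hence there are instances $X_i(\varepsilon)$ of a formula depending only on $\varepsilon$ such that
\[
\{h\mid\|h\|_i\leq\varepsilon/2\}\subseteq X_i(\varepsilon)\subseteq\{h\mid\|h\|_i\leq\varepsilon\}.
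\]
Put $Z_i=X_i(2c/3)$ and $Y_i=X_i(c/6)$.
By NIP, there is a constant $k\geq2$ such that no $k$ of the $Y_i$ are independent.
Put $X_i=X_i(c/(12k))$, so that $X_i\subseteq Z_i$.
The next claim is an approximate form of the Baldwin--Saxl lemma.

\begin{clm}
Any set $K$ of $k$ indices contains an $i$ with $\bigcap_{l\in K\setminus\{i\}}X_l\subseteq Z_i$.
\end{clm}

Otherwise, for each $i\in K$ choose $b_i\in\bigcap_{l\in K\setminus\{i\}}X_l$ outside $Z_i$.
For $I\subseteq K$ put $b_I=\sum_{i\in I}b_i$.
If $l\in K\setminus I$, then $\|b_I\|_l\leq c/12$, so $b_I\in Y_l$.
If $l\in I$, then $\|b_I\|_l>c/3-c/12>c/6$, so $b_I\notin Y_l$.
Thus the sets $Y_l$ for $l\in K$ are independent, a contradiction. This proves Claim 2.

\medskip
We finish with the minimax argument of Alon and Kleitman \cite{AK}.
Fix $j\geq1$ and put $P=\{0,\dots,j-1\}$.
Say that a tuple $\tau\in P^{k-1}$ \emph{covers} $i\in P$ if $\bigcap_{l\in\tau}X_l\subseteq Z_i$.
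Let $\nu$ be any probability measure on $P$, and draw $k$ independent samples from it.
One of them is covered by the others, by Claim 2 if they are distinct and trivially otherwise.
By symmetry, some $\tau$ covers a set of $\nu$-measure at least $1/k$.

By the minimax theorem, there is a probability measure on $P^{k-1}$ under which every $i\in P$ is covered with probability at least $1/k$.
Covering is a fixed first-order relation between the parameters of the sets involved, so it has bounded VC-dimension.
By Fact~\ref{fact:VC}, boundedly many tuples together cover all of $P$.
Let $P_0$ be the set of their entries.
By \eqref{eq:flag},
\[
B_j\subseteq\bigcap_{l\in P_0}X_l\subseteq\bigcap_{i<j}Z_i\subseteq B_j.
\]
Thus each $B_j$ is an intersection of boundedly many instances of one formula.
\end{proof}

\subsection{Random automorphisms}

In this subsection flags are indexed increasingly.
We first recall the relative position of two chains.
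Let $(A_a)_{0\leq a\leq n}$ and $(B_b)_{0\leq b\leq n}$ be chains from $0$ to an $\F_2$-vector space $W$, with steps of dimension at most one.
There are a set $P\subseteq\{1,\dots,n\}^2$, with no two points in the same row or column, and a basis $(e_z)_{z\in P}$ of $W$ such that
\[
A_a=\langle e_z\mid z_1\leq a\rangle,\qquad B_b=\langle e_z\mid z_2\leq b\rangle.
\]
Write $z<u$ if $z_1<u_1$ and $z_2<u_2$.
The function
\[
r(a,b)=\operatorname{codim}(A_a+B_b)=|\{z\in P\mid(a,b)<z\}|
\]
determines $P$, which we call the \emph{position} of the two chains.
Let $\Delta(P)=\sum_{z\in P}r(z)$ be the number of comparable pairs in $P$.

If $Z\subseteq P$ is an antichain, then the subspaces $A_{z_1-1}+B_{z_2-1}$ for $z\in Z$ are independent sets.
Indeed, for $I\subseteq Z$, the vector $\sum_{u\in I}e_u$ lies in the subspace indexed by $z$ exactly when $z\notin I$.

\begin{lem}\label{lem:step}
Let $0\neq y\in W$, and let $Z$ be the set of maximal points of the support of $y$.
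Let $I$ be the set of points of $P$ strictly below some point of $Z$.
The position $P'$ of the induced chains in $W/\langle y\rangle$ depends only on $P$ and $Z$, and
\[
2|I|\leq\Delta(P)-\Delta(P')+|P|-1.
\]
\end{lem}

\begin{proof}
List $Z$ as $z^1,\dots,z^s$, with increasing first and decreasing second coordinates.
Put $c^t=(z^t_1,z^{t+1}_2)$ for $t<s$.
The codimension function $r'$ of the quotient is $r(a,b)-1$ if $(a,b)<z^t$ for some $t$, and $r(a,b)$ otherwise.
The set of $t$ with $(a,b)<z^t$ is an interval, and $(a,b)<c^t$ exactly when this interval contains both $t$ and $t+1$.
Comparing counting functions gives
\[
P'=(P\setminus Z)\cup\{c^1,\dots,c^{s-1}\}.
\]
We have $r'\leq r$ everywhere, and $r'=r-1$ on $I$. Hence
\[
\Delta(P')\leq\Delta(P)-|I|+\sum_{t<s}r(c^t)-\sum_{t\leq s}r(z^t).
\]
Put $O=P\setminus(I\cup Z)$.
A point $u\in P$ above some $c^t$ belongs to $O$.
For such $u$, the $t$ with $c^t<u$ form an interval, and $c^t<u$ and $c^{t+1}<u$ together imply $z^{t+1}<u$.
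So $u$ contributes at most $1$ to the difference of the two sums, while all other points contribute at most $0$.
Thus $\Delta(P')\leq\Delta(P)-|I|+|O|$.
The lemma follows, since $|O|\leq|P|-|I|-1$.
\end{proof}

\begin{prop}\label{prop:random}
For every $m\geq1$ there are a finite $\F_2$-vector space $V_m$ and automorphisms $f_1,\dots,f_6$ of $V_m$ with the following property.
For every complete flag $(A_i)$ of $V_m$, there are $s\in\{1,3,5\}$ and more than $m$ independent sets of the form
\[
A_a+f_s(A_b)+f_{s+1}(A_j).
\]
\end{prop}

\begin{proof}
Let $V=\F_2^n$ and put $N=n(n-1)/2$.
The number of complete flags of $V$ is $\prod_{i=1}^n(2^i-1)$, which lies between $2^N$ and $2^{N+n}$.
Fix a complete flag $A$.
For complete flags $B$ and $C$, let $P_j$ be the position of the images of $A$ and $B$ in $V/C_j$, so that $|P_j|=n-j$.
Call $(B,C)$ \emph{narrow} if no $P_j$ has an antichain with more than $m$ elements.
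We count the narrow pairs.

Choose an adapted basis of each $V/C_j$, depending only on $A$, $B$, and $C_j$.
Let $Z_j$ and $I_j$ be the sets of Lemma~\ref{lem:step} for the nonzero vector in $C_{j+1}/C_j$.
The sequence $(P_0,Z_0,\dots,Z_{n-1})$ determines all $P_j$ and $I_j$.
For narrow pairs $|Z_j|\leq m$, so there are at most $n!\,(n+1)^{mn}$ such sequences.

Fix one of them.
By the Bruhat decomposition, there are $2^{N-\Delta(P_0)}$ flags $B$ in position $P_0$ with respect to $A$.
Given $B$ and $C_j$, there are $2^{|I_j|}$ choices for $C_{j+1}$.
Summing the inequality of Lemma~\ref{lem:step} over $j$ gives
\[
2\sum_{j<n}|I_j|\leq\Delta(P_0)+N.
\]
So the sequence arises from at most $2^{3N/2}$ pairs $(B,C)$.
A uniformly random pair of flags is therefore narrow with probability at most $n!\,(n+1)^{mn}\,2^{-N/2}$.

Now choose $f_1,\dots,f_6\in\mathrm{GL}_n(\F_2)$ uniformly and independently.
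For fixed $A$, the three pairs $(f_sA,f_{s+1}A)$ with $s\in\{1,3,5\}$ are independent and uniform.
The probability that all three are narrow for some $A$ is at most
\[
2^{N+n}\bigl(n!\,(n+1)^{mn}\,2^{-N/2}\bigr)^3=2^{-N/2+O(mn\log n)}.
\]
This is less than $1$ for large $n$.
For a suitable choice of the $f_i$, every $A$ thus has a pair which is not narrow.
The corresponding antichain gives the required independent sets.
\end{proof}

\begin{cor}\label{cor:obstruction}
Suppose that a structure interprets a family of $\F_2$-vector spaces with six automorphisms which contains a copy of each $(V_m,f_1,\dots,f_6)$.
Then it has no distal expansion.
\end{cor}

\begin{proof}
The $V_m$ are finite, so the hypothesis holds in every elementarily equivalent structure and in every expansion of one.
In a distal expansion, Proposition~\ref{prop:flags} would give complete flags of all $V_m$ consisting of instances of one formula.
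The sets in Proposition~\ref{prop:random} would then also be instances of one formula, contradicting NIP.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~C]
(2) Take the sum of the structures $(V_m,+,f_1,\dots,f_6)$ over an \emph{unordered} index set.
It has no distal expansion by Corollary~\ref{cor:obstruction}.
By the Feferman--Vaught and Baur--Monk theorems, every formula is a Boolean combination of
\begin{itemize}
\item equalities between projections, and unary formulas in a projection;
\item formulas saying that certain variables lie in one fiber and satisfy a pp-formula there.
\end{itemize}
For any partition of the variables of such a formula, any two of its instances are equal or disjoint.
By the criterion of Hrushovski and Pillay \cite{HP} (see also \cite[Fact 2.2]{CS26}), a theory in which every formula is a Boolean combination of formulas with this property is stable and one-based.

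(1) We first encode the six automorphisms by five subspaces.
On $E_m=V_m^7$ define
\[
\alpha(u_0,\dots,u_6)=(u_1,\dots,u_6,0),\qquad\beta(u_0,\dots,u_6)=(0,f_1u_0,\dots,f_6u_5).
\]
Then $\ker\alpha\cong V_m$, and $\alpha^i\beta^i$ acts on it as $f_i\cdots f_1$ for $i\leq6$.
In $U_m=E_m\oplus E_m$, take the two summands, the diagonal, and the graphs of $\alpha$ and $\beta$.
The structure $(V_m,f_1,\dots,f_6)$ is uniformly definable from $U_m$ and these five subspaces.

Let $A_m$ be a free subgroup of $\R$ of rank $\dim U_m$, and identify $A_m/2A_m$ with $U_m$.
Let $B_{m,1},\dots,B_{m,5}\leq A_m$ be the preimages of the five subspaces.
Put
\[
G=\bigoplus_{m\geq1}A_m,\qquad B_i=\bigoplus_{m\geq1}B_{m,i},
\]
and order $G$ by the sign of the last nonzero coordinate.
The spine $\cS_2$ consists of the subgroups $G_m=\bigoplus_{l<m}A_l$.
The rib $R_{G_m,2}$ is $U_m$, and the image of $B_i\cap G_m^{[2]}$ in it is the $i$-th subspace.
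By Corollary~\ref{cor:obstruction}, $(G,<,+,B_1,\dots,B_5)$ has no distal expansion.

It remains to prove NIP.
Each $G_m$ is a direct summand of the abelian structure $(G,+,B_1,\dots,B_5)$, so it is pure.
Apply Example~\ref{ex:pure} to the chain consisting of the $G_m$ and $G$.
Add the orders of the $A_m$ to the rib structure, which makes the order of $G$ definable.
Up to imaginary sorts, the nontrivial fibers are the structures $(A_m,<,+,B_{m,1},\dots,B_{m,5})$.
An ultraproduct of these is a group $A$ which is $n$-regular for all $n$, with five subgroups containing $2A$.
It has NIP by Proposition~\ref{prop:spines}, because $\cQ$ can be taken to be an abelian structure.
Lemma~\ref{lem:sum} and Theorem~\ref{thm:AKE} now show that the whole structure has NIP.
Hence so does its reduct $(G,<,+,B_1,\dots,B_5)$.
\end{proof}

\end{document}
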